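\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tcolorbox}

\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcounter{alg}
\newcommand{\alg}[1]{\refstepcounter{alg}\label{#1}}

\begin{document}

\title{Computing Coarse Correlated Equilibria \\ with Nearly Linear Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Coarse Correlated Equilibria with Nearly Linear Communication}
\institute{}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the randomized communication complexity
of finding an $\eps$-approximate \emph{coarse correlated equilibrium} of an
$n\times n$ bimatrix game. The main result is a protocol that uses
$O(n\log^6(n/\eps))$ bits. At accuracy $\eps=1/n$, the previously known
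protocols are no better than sending a whole payoff matrix. We also prove a
lower bound of $\Omega(\min\{n,\eps^{-2}\})$ bits. Together with the folklore
protocol for large $\eps$, this shows that the complexity is
$\tilde\Theta(\min\{n,\eps^{-2}\})$.

The protocol builds on an idea that Czumaj et al.\ used to find constant
approximations of Nash equilibria: each player solves a zero-sum game derived
from their own payoffs. We solve such games in a small neighbourhood of a public
strategy profile and add the two solutions. The resulting error is bounded by
the local distance of the game from zero-sum, and correlation recovers more than
this error.
\end{abstract}

\section{Introduction}

Players who know only their own payoffs must exchange information before they
can reach an equilibrium. The amount that they need is a basic measure of how
accessible a solution concept is, and it bounds the speed of every uncoupled
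learning procedure~\cite{CS04,HM10}. For Nash equilibria of $n\times n$ bimatrix
games the answer is known. Following Babichenko and Rubinstein~\cite{BR17},
G\"o\"os and Rubinstein~\cite{GR18} proved that $n^{2-o(1)}$ bits are needed
even for a small constant error, so one player must send about as many bits as
there are payoffs.

\paragraph{\bf Coarse correlated equilibria.}
A \emph{coarse correlated equilibrium} (CCE)~\cite{MV78} is a distribution over
pure strategy profiles from which neither player gains by committing to a fixed
strategy in advance. In an $\eps$-CCE the gain is at most $\eps$. These are the
outcomes reached by no-regret learning. They include the \emph{correlated
equilibria}, in which a deviation may depend on the recommended strategy. Both
can be found by linear programming, but the linear program involves both payoff
matrices.

\paragraph{\bf Communication complexity.}
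The known protocols for CCEs simulate learning; see the survey of
Babichenko~\cite{B19} for background. If both players run multiplicative weights
and announce one sampled strategy per round, then they find an $\eps$-CCE with
$O(\eps^{-2}\log^2 n)$ bits. This is the folklore bound listed in~\cite{GR18}.
Optimistic learning needs only $\tilde O(1/\eps)$ rounds~\cite{DFG21}, but it
sends a mixed strategy in each of them, for a total of $\tilde O(n/\eps)$ bits.
Both bounds are quadratic at $\eps=1/n$. To our knowledge, it was open whether
any subquadratic protocol exists at this accuracy.

The closest work at high accuracy is that of Ganor and Karthik~\cite{GK17}, who
proved that $\Omega(n)$ bits are needed for a $1/\mathrm{poly}(n)$-approximate
correlated equilibrium. Ko and Schvartzman~\cite{KS17} gave further bounds for
correlated equilibria, and Peng and Rubinstein~\cite{PR24} gave a protocol with
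$(\log n)^{O(1/\eps)}$ bits.

\paragraph{\bf Independent zero-sum games.}
In a game $(R,C)$, the row player can solve $(R,-R)$ and the column player can
solve $(-C,C)$ without communicating. Each obtains a strategy that secures their
own payoff, and a strategy for the \emph{opponent} that limits their own regret.
Goldberg and Pastink~\cite{GP14} considered this pair of games, and Czumaj,
Deligkas, Fasoulakis, Fearnley, Jurdzi\'nski, and Savani~\cite{CDF15} combined
the four strategies to obtain a $0.382$-Nash equilibrium and a
$0.6528$-well-supported Nash equilibrium with polylogarithmic communication. The
latter guarantee has since been brought down to $\frac12+\delta$, for every
$\delta>0$~\cite{DFM23,L26}. All of these results have constant error.

\paragraph{\bf Our contribution.}
We show that this idea can be iterated to reach high accuracy, provided that the
players may correlate. We obtain a randomized protocol that finds an $\eps$-CCE
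with $O(n\log^6(n/\eps))$ bits (Theorem~\ref{thm:main}). Both players learn the
equilibrium explicitly, and their computations take time polynomial in $n/\eps$.

In the \emph{base step}, each player solves their own zero-sum game in a
multiplicative neighbourhood of a public profile, and the two solutions are
added. The solutions are never sent. Each player predicts the effect of their
solution on the opponent by pretending that the game is zero-sum. If the
prediction is poor, then the game is locally far from zero-sum, and correlation
raises the total payoff by more than the prediction error. We repeat the base
step $\tilde O(n)$ times, changing three coordinates of the public weights per
round on average. This yields a public matrix that is within a constant factor,
entry by entry, of a distribution with small total regret
(Theorem~\ref{thm:locate}). A cutting plane method then turns that matrix into
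an explicit solution.

We also prove a lower bound of $\Omega(\min\{n,\eps^{-2}\})$ bits
(Theorem~\ref{thm:lb}), so the complexity is
$\tilde\Theta(\min\{n,\eps^{-2}\})$ (Corollary~\ref{cor:tight}). For
$\eps\le1/n$, a linear lower bound holds even if the players only have to
produce one sample from an equilibrium (Theorem~\ref{thm:sample}). Throughout,
a tilde hides powers of $\log(n/\eps)$.

Several ingredients come from elsewhere. The link between gains from coarse
correlation and failure to be strategically zero-sum is due to Moulin and
Vial~\cite{MV78}. Logarithmic potentials with lazily updated weights are
standard in interior point methods~\cite{K84,CLS19}, and logarithmic barriers
have been used for learning in games~\cite{AFK22}. Blikstad et al.~\cite{BBE22}
ran a cutting plane method on the dual of a matching problem to save
communication. In their setting each constraint is known to one player, whereas
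ours depend on both players' inputs. We find violated constraints by $\ell_1$
sampling, in the way that Jowhari et al.~\cite{JST11} find duplicates in a
stream.

\section{Preliminaries}
\label{sec:pre}

\paragraph{\bf Bimatrix games.}
A game is a pair of rational matrices $R,C\in[0,1]^{n\times n}$ with $n\ge2$.
An \emph{action} is a row or a column, so there are $2n$ actions. We view a
distribution $\mu$ over cells as a matrix, and call $x=\mu\one$ and
$y=\mu^T\one$ its \emph{marginals}. We write
$\ip{M}{\mu}=\sum_{i,j}M_{ij}\mu_{ij}$. Inequalities between vectors or matrices
are entrywise.

\paragraph{\bf Coarse correlated equilibria.}
The \emph{regrets} of the players under $\mu$ are
\begin{equation*}
\reg_R(\mu)=\max_i\,(Ry)_i-\ip{R}{\mu},\qquad
\reg_C(\mu)=\max_j\,(C^Tx)_j-\ip{C}{\mu}.
\end{equation*}
They are convex in $\mu$, and they may be negative. We say that $\mu$ is an
$\eps$-CCE if both are at most $\eps$.

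Most of the paper deals with a weighted game $A=\lambda R$, $B=(1-\lambda)C$,
where $\lambda\in[0,1]$ is public. We put $S=A+B$, so that $A$, $B$, and $S$ all
have entries in $[0,1]$. The \emph{total regret} of $\mu$ is
\begin{equation*}
\Gamma(\mu)=\max_i\,(Ay)_i+\max_j\,(B^Tx)_j-\ip{S}{\mu}
=\lambda\,\reg_R(\mu)+(1-\lambda)\,\reg_C(\mu).
\end{equation*}

\paragraph{\bf Communication complexity.}
The row player knows $R$, the column player knows $C$, and they share random
bits. A quantity is \emph{public} if both know it. As in~\cite{GK17}, both
players must output the same distribution. It must be an $\eps$-CCE with
probability at least $\frac23$.

We use the following form of the $\ell_1$ sketches of Kane et al.~\cite{KNW10}
and Jowhari et al.~\cite{JST11}. Appendix~\ref{app:sketch} gives their original
statements and derives this one.

\begin{lemma}[\cite{KNW10,JST11}]
\label{lem:sketch}
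Let $K$ be a sufficiently large integer. Suppose that each player holds a
rational vector of the same dimension, which is at most $K$, with entries in
$[-K,K]$. Let $v$ be the sum of the two vectors. Each of the following tasks
takes $O(\log^2K)$ bits, and time polynomial in $K$ and the input length.
\begin{enumerate}
\item \emph{Estimation:} produce a public number $N\ge0$ such that
$\|v\|_1\le N\le2\|v\|_1+1/K$ with probability at least $1-1/K$.
\item \emph{Sampling:} produce a public index or report failure, so that each
index $k$ is produced with probability at least
$\frac{|v_k|}{4(\|v\|_1+1/K)}-\frac1K$.
\end{enumerate}
\end{lemma}

\paragraph{\bf Cutting planes.}
Given a point outside a convex set $Q$, a \emph{separation oracle} returns a
linear inequality that holds on $Q$ and fails at the point.

\begin{lemma}[\cite{V96}]
\label{lem:cut}
There is a deterministic polynomial-time algorithm that, given
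$0<r\le\frac12$ and a separation oracle for a convex set $Q\subseteq[0,2]^m$,
queries $O(m\log(m/r))$ points. If $Q$ contains a ball of radius $r$, then one
of these points lies in $Q$.
\end{lemma}

\paragraph{\bf Parameters.}
For the upper bound we assume that $1/\eps\ge2$ is a power of two. Let
$\ell=\kappa\lceil\log_2(n/\eps)\rceil$ and $K=2^\ell$, where $\kappa$ is a large
integer constant, and put
\begin{equation}
\label{eqn:par}
\delta=\frac{1}{2^{17}\ell},\qquad
\rho=\frac{\delta}{2^{12}},\qquad
\eta=\frac{\delta^2}{2^{20}},\qquad
\theta=\frac{\eta}{16},\qquad
T=\frac{8n\ell}{\eta}.
\end{equation}
Since $T=2^{57}n\ell^3$, we can choose $\kappa$ so that $K\ge(nT/\eps)^3$. We
always use Lemma~\ref{lem:sketch} with this $K$ and with fresh random bits. We
have not optimized the constants or the logarithmic factors.

\section{The base step}
\label{sec:base}

This section describes one step of the protocol. It starts from public mixed
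strategies $w$ and $z$, both with full support, and it uses no communication.

\paragraph{\bf Notation.}
Let $\|p\|_w=\sum_iw_i|p_i|$, and define the set of perturbations
\begin{equation*}
D(w,t)=\{a\in\mathbb{R}^n:\ \one^Ta=0,\ |a_i|\le tw_i\text{ for all }i\}.
\end{equation*}
If $w^Tp=0$, then
\begin{equation}
\label{eqn:box}
\max_{a\in D(w,t)}a^Tp\ \ge\ \frac t2\,\|p\|_w,
\end{equation}
as is seen by taking
$a_i=\frac t2w_i\bigl(\sgn(p_i)-\sum_kw_k\,\sgn(p_k)\bigr)$.

For a matrix $M$, let $\hat M=(I-\one w^T)M(I-z\one^T)$. Then $w^T\hat M=0$ and
$\hat Mz=0$. If $\one^Ta=\one^Tb=0$, then
\begin{equation}
\label{eqn:centre}
\hat Mb=Mb-(w^TMb)\one,\qquad \hat M^Ta=M^Ta-(a^TMz)\one.
\end{equation}
We also put $r=Az-(w^TAz)\one$ and $c=B^Tw-(w^TBz)\one$. Finally, let
\begin{equation*}
E=\hat A+\hat B,\qquad \|E\|=\sum_{i,j}w_iz_j|E_{ij}|.
\end{equation*}
The matrix $E$ vanishes exactly when $S_{ij}$ is a function of $i$ plus a
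function of $j$. So $\|E\|$ measures how far the game is from being
strategically zero-sum near $(w,z)$.

\paragraph{\bf The algorithm.}
Each player solves one linear program.

\alg{alg:base}
\begin{tcolorbox}[title=Algorithm~\ref{alg:base}]
\begin{enumerate}
\item The row player finds an equilibrium $(a,b)$ of the zero-sum game
\begin{equation*}
\max_{a\in D(w,4\delta)}\ \min_{b\in D(z,\delta)}\ a^TA(z+b),
\end{equation*}
and computes $p=r+\hat Ab$ and $q=-\hat A^Ta$.
\item The column player finds an equilibrium $(a',b')$ of the zero-sum game
\begin{equation*}
\max_{b'\in D(z,4\delta)}\ \min_{a'\in D(w,\delta)}\ (w+a')^TBb',
\end{equation*}
and computes $p'=-\hat Bb'$ and $q'=c+\hat B^Ta'$.
\item Define $x=w+a+a'$ and $y=z+b+b'$. These are not communicated.
\end{enumerate}
\end{tcolorbox}

We collect the results in three vectors indexed by actions, with the rows listed
first:
\begin{equation*}
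d=(p,q),\qquad d'=(p',q'),\qquad e=(Eb',E^Ta).
\end{equation*}
The row player knows $d$, and the column player knows $d'$. The vector $e$ is
the prediction error, which depends on both inputs. Let
\begin{equation*}
V=\|p\|_w+\|q\|_z+\|p'\|_w+\|q'\|_z.
\end{equation*}
By construction we have
\begin{equation}
\label{eqn:mean}
w^Tp=w^Tp'=z^Tq=z^Tq'=0.
\end{equation}
All entries of $d$ and $d'$ lie in $[-1,1]$. Indeed, $p$ is the vector
$A(z+b)\in[0,1]^n$ minus its $w$-average, and $|q_j|\le2\|a\|_1\le8\delta$. The
same arguments apply to $q'$ and $p'$.

The next lemma is the heart of the protocol. It splits the regret of the step
into these three vectors and a \emph{surplus} $g$, which is at least
proportional to both $V$ and $\|E\|$.

\begin{lemma}
\label{lem:base}
There are a distribution $\mu$ with marginals $x$ and $y$, and a number $g$,
such that
\begin{equation*}
\tfrac12wz^T\le\mu\le\tfrac32wz^T,\qquad
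\tfrac{\delta}{2}V+\tfrac1{32}\|E\|\le g\le1,
\end{equation*}
and for every row $i$ and column $j$,
\begin{equation}
\label{eqn:split}
(Ay)_i+(B^Tx)_j-\ip{S}{\mu}=(d+d'+e)_i+(d+d'+e)_j-g.
\end{equation}
\end{lemma}
\begin{proof}
We first construct $\mu$. Let $G_{ij}=w_iz_j\,\sgn(E_{ij})$ and
$G'=(I-w\one^T)G(I-\one z^T)$. The rows and columns of $G'$ sum to zero.
Expanding the product gives $|G'_{ij}|\le4w_iz_j$, and we have
$\ip{S}{G'}=\ip{E}{G}=\|E\|$. Define
\begin{equation*}
\mu=wz^T+(a+a')z^T+w(b+b')^T+\tfrac1{16}G'.
\end{equation*}
Its marginals are $x$ and $y$, and
$|\mu_{ij}-w_iz_j|\le(10\delta+\frac14)w_iz_j\le\frac12w_iz_j$.

Next, Equation~\eqref{eqn:centre} gives
\begin{align*}
Ay-(w^TAy)\one&=r+\hat A(b+b')=p+p'+Eb',\\
B^Tx-(x^TBz)\one&=c+\hat B^T(a+a')=q+q'+E^Ta.
\end{align*}
So Equation~\eqref{eqn:split} holds with $g=\ip{S}{\mu}-w^TAy-x^TBz$, which is at
most~$1$. Substituting the definition of $\mu$, we obtain
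\begin{equation}
\label{eqn:g}
g=(a+a')^Tr+(b+b')^Tc+\tfrac1{16}\|E\|.
\end{equation}

We now use the two zero-sum games. The payoff in the row player's game equals
$a^T(r+\hat Ab)$. At the equilibrium, $a$ therefore maximizes the inner product
with $p$ over $D(w,4\delta)$, and $b$ maximizes the inner product with $q$ over
$D(z,\delta)$. By~\eqref{eqn:box} and~\eqref{eqn:mean}, and the symmetric
argument for the column player,
\begin{align*}
a^Tr&=a^Tp+b^Tq\ \ge\ 2\delta\|p\|_w+\tfrac\delta2\|q\|_z,\\
b'^Tc&=b'^Tq'+a'^Tp'\ \ge\ 2\delta\|q'\|_z+\tfrac\delta2\|p'\|_w.
\end{align*}
The other two terms involve only the smaller perturbations:
\begin{equation*}
a'^Tr+b^Tc=a'^Tp+b^Tq'-a'^TEb\ \ge\ -\delta\|p\|_w-\delta\|q'\|_z-\delta^2\|E\|.
\end{equation*}
Substituting these three bounds into~\eqref{eqn:g} gives
$g\ge\frac\delta2V+(\frac1{16}-\delta^2)\|E\|$, and $\delta^2\le\frac1{32}$.
\qed
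\end{proof}

\section{An algorithm for locating a distribution with small total regret}
\label{sec:locate}

We now repeat the base step, choosing the profiles $(w,z)$ so that an average of
the distributions from Lemma~\ref{lem:base} has total regret $O(\eps)$.

\paragraph{\bf Outline.}
Every action has a \emph{budget}. In each round, the budget is credited with a
part of the surplus and debited with the action's entries of $d$ and $d'$. The
public profile gives each action a probability inversely proportional to its
budget. By~\eqref{eqn:mean}, the debits then cancel to first order in the sum of
the logarithms of the budgets, so the credits make this sum grow. Since the
surplus is at least $\frac\delta2V$, the growth also bounds the total relative
movement of the budgets. We can therefore afford to publish a budget whenever it
has moved by a small fraction. We call this a \emph{settlement}.

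The players cannot compute $e$. Instead, each settlement removes a small
\emph{fee} from the budget, and in each round the players settle the row and
column of a cell sampled with probability roughly proportional to
$w_iz_j|E_{ij}|$. An action with large errors is then settled often enough for
its fees to cover them.

\paragraph{\bf The algorithm.}
The budget of action $k$ is $s_k=\sigma_k+u_k+u'_k$. Here $\sigma_k$ is a public
integer, the row player holds $u_k$, and the column player holds $u'_k$.

\alg{alg:locate}
\begin{tcolorbox}[title=Algorithm~\ref{alg:locate}]
Set $\sigma_k=1$ and $u_k=u'_k=0$ for every action $k$, and set $W=0$. Repeat
the following for at most $T$ rounds.
\begin{enumerate}
\itemsep1mm
\item Let $w$ and $z$ be the mixed strategies with $w_i\propto1/\sigma_i$ and
$z_j\propto1/\sigma_j$. Run Algorithm~\ref{alg:base}.
\item\label{itm:est}
Obtain a public $\bar V\in[V,V+\eps]$ by exchanging the players' parts of $V$,
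rounded up to multiples of $\eps/2$. Obtain an estimate $N$ by applying
Lemma~\ref{lem:sketch} to $v_{ij}=w_iz_j\hat A_{ij}+w_iz_j\hat B_{ij}$. Put
\begin{equation*}
\gamma=\frac{\delta\bar V+N+\eps}{128},\qquad
Z=\sum_k\frac1{\sigma_k},\qquad h=\frac{\eta}{Z\gamma}.
\end{equation*}
\item\label{itm:move}
For every action $k$, add $h(\gamma-d_k)$ to $u_k$ and add $-hd'_k$ to $u'_k$.
Add $h$ to~$W$.
\item\label{itm:sample}
Sample a cell from $v$ using Lemma~\ref{lem:sketch}. If a cell is produced, call
its row and its column \emph{sampled} in this round.
\item\label{itm:settle}
Settle each action $k$ that is sampled or has
$\max\{|u_k|,|u'_k|\}\ge\rho\sigma_k$:
\begin{itemize}
\item Replace $\sigma_k$ by
$\sigma_k+\lceil u_k-\theta\sigma_k\rceil+\lceil u'_k\rceil$. The amount
$\theta\sigma_k$ deducted here is the fee.
\item Reset $u_k$ and $u'_k$ to zero.
\end{itemize}
\item\label{itm:stop}
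If $W\ge T/\eps$, then stop.
\end{enumerate}
\end{tcolorbox}

A superscript $t$ will denote the value of a quantity in round $t$. Call a run
\emph{accurate} if every estimate satisfies $\|E\|\le N\le2\|E\|+\eps$. This
fails with probability at most $T/K$. In each round of an accurate run,
Lemma~\ref{lem:base} gives
\begin{equation}
\label{eqn:gamma}
\gamma\ge\frac{\delta V+\|E\|+\eps}{128},\qquad
2\gamma\le\frac{\delta V+2\|E\|+3\eps}{64}\le g+\eps\le2.
\end{equation}
Rounding adds less than $2$ to a budget at each settlement. So, if $F_k$ is the
total fee paid by action $k$, then at the end of every round
\begin{equation}
\label{eqn:account}
s_k\le3T+\sum_th^t(\gamma^t-d^t_k-d'^t_k)-F_k,
\end{equation}
where the sum is over the rounds played so far.

\paragraph{\bf The number of rounds.}
We first show that the algorithm is well defined, and that it reaches its
stopping condition after few settlements.

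\begin{lemma}
\label{lem:rounds}
In an accurate run, the following statements hold.
\begin{enumerate}
\item At the start of each round, every $\sigma_k$ is an integer in
$[1,12T/\eps]$.
\item The first $t$ rounds contain at most $3t$ settlements.
\item The algorithm stops in Step~\ref{itm:stop}.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a round that starts with every $\sigma_k$ positive. Let $\Delta_k$ and
$\Delta'_k$ be the increments in Step~\ref{itm:move}. Equation~\eqref{eqn:mean}
gives $\sum_kd_k/\sigma_k=\sum_kd'_k/\sigma_k=0$, so
\begin{equation}
\label{eqn:gain}
\sum_k\frac{\Delta_k+\Delta'_k}{\sigma_k}=h\gamma Z=\eta.
\end{equation}
We have $1/\sigma_i\le Zw_i$ for each row, and $1/\sigma_j\le Zz_j$ for each
column. Using~\eqref{eqn:gamma} and~\eqref{eqn:par}, we get
\begin{equation}
\label{eqn:move}
\sum_k\frac{|\Delta_k|+|\Delta'_k|}{\sigma_k}\le\eta+hZV
=\eta+\frac{\eta V}{\gamma}\le\frac{129\eta}{\delta}\le\rho.
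\end{equation}

Define the \emph{size} of a settlement of $k$ to be
$m=(|u_k|+|u'_k|)/\sigma_k$, measured just before it takes place. This ratio is
below $2\rho$ at the start of each round, so~\eqref{eqn:move} gives $m\le3\rho$.
The new value of $\sigma_k$ is thus an integer that is at least
$(1-3\rho-\theta)\sigma_k>0$. By induction, every $\sigma_k$ is always a
positive integer. At the end of each round we also have
\begin{equation}
\label{eqn:half}
s_k\ge(1-2\rho)\sigma_k\ge\sigma_k/2.
\end{equation}
If $W<T/\eps$ at that time, then~\eqref{eqn:account} gives
$\sigma_k\le2(3T+3W)\le12T/\eps$. This proves the first claim.

The value $\sigma_k$ is constant between settlements of $k$.
By~\eqref{eqn:move}, the settlements in the first $t$ rounds therefore have
total size at most $129\eta t/\delta\le\rho t$. At most $2t$ of them concern
sampled actions, and each of the others has size at least $\rho$. This proves
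the second claim.

For the third claim, consider the potential
\begin{equation*}
\Phi=\sum_k\Bigl(\ln\sigma_k+\frac{u_k+u'_k}{\sigma_k}\Bigr),
\end{equation*}
which is initially zero. By~\eqref{eqn:gain}, Step~\ref{itm:move} raises it by
exactly $\eta$. Consider a settlement of size $m$, and let
$\xi=(u_k+u'_k)/\sigma_k$, so that $|\xi|\le m\le3\rho$. Since
$\ln(1+s)\ge s-s^2$ for $|s|\le\frac12$, the settlement lowers $\Phi$ by at most
\begin{equation*}
\xi-\ln(1+\xi-\theta)\le\theta+(\xi-\theta)^2\le\theta+2\theta^2+6\rho m.
\end{equation*}
Over $t$ rounds, these losses add up to at most
\begin{equation*}
3t(\theta+2\theta^2)+6\rho\cdot\frac{129\eta t}{\delta}
\le\frac{\eta t}4+\frac{\eta t}4.
\end{equation*}
So after $T$ rounds we would have $\Phi\ge\eta T/2=4n\ell$. If $W$ were still
below $T/\eps$, then we would also have
$\Phi\le2n(\ln(12T/\eps)+1)\le2n\ell$, which is a contradiction.
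\qed
\end{proof}

\paragraph{\bf The correctness of the fees.}
The following lemma says that the fees cover the errors that the players cannot
see.

\begin{lemma}
\label{lem:fees}
With probability at least $1-3nT/K$, the run is accurate and, when it stops,
every action $k$ satisfies $\sum_th^t|e^t_k|\le F_k+\theta\sigma_k$.
\end{lemma}

The proof is given in Appendix~\ref{app:fees}. It shows that the relative error
$h|e_k|/\sigma_k$ of a round is, up to a negligible term, at most
$O(\delta\eta)$ times the probability that $k$ is sampled. These probabilities
are unlikely to add up to more than $O(\ell)$ before $k$ is settled. The
relative error between settlements is then $O(\delta\ell\eta)$, and $\delta$ was
chosen to make this smaller than $\theta$.

\paragraph{\bf Quality of approximation.}
Suppose that the event in Lemma~\ref{lem:fees} occurs. Let $\mu^t$ be the
distribution given by Lemma~\ref{lem:base} in round $t$, and define
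\begin{equation*}
\mu^*=\frac1W\sum_th^t\mu^t,\qquad P=\frac1W\sum_th^tw^t(z^t)^T.
\end{equation*}
The matrix $P$ is public, and $\frac12P\le\mu^*\le\frac32P$.
By~\eqref{eqn:half} we have $s_k\ge\theta\sigma_k$. Combining this
with~\eqref{eqn:account} and Lemma~\ref{lem:fees}, we see that every action $k$
satisfies
\begin{equation*}
\sum_th^t(d^t+d'^t+e^t)_k\le3T+\sum_th^t\gamma^t.
\end{equation*}
Now average Equation~\eqref{eqn:split} over the rounds with weights $h^t/W$, and
maximize over $i$ and $j$. By~\eqref{eqn:gamma} and $W\ge T/\eps$,
\begin{equation*}
\Gamma(\mu^*)\le\frac1W\Bigl(6T+\sum_th^t(2\gamma^t-g^t)\Bigr)\le7\eps.
\end{equation*}

\paragraph{\bf Communication complexity.}
Steps~\ref{itm:est} and~\ref{itm:sample} take $O(\ell^2)$ bits per round. In
Step~\ref{itm:settle}, each player lists the actions whose threshold they have
reached, and the players exchange two integers per settlement. By
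Lemma~\ref{lem:rounds} this takes $O(T\ell)$ bits overall. So the total is
$O(T\ell^2)=O(n\ell^5)$, and we abort any inaccurate run that exceeds this bound.

The computations take polynomial time. In particular, the increments of a round
are computed from the input, the integers $\sigma_k$, and the estimate $N$, so
their bit-length does not compound from round to round.

Finally, the marginals of $\mu^*$ are weighted averages of the vectors
$(w^t+a^t)+a'^t$ and $(z^t+b^t)+b'^t$. Each is the sum of a vector known to the
row player and a vector known to the column player. By sending these vectors
with error $1/K$ per coordinate, and moving to nearest mixed strategies in the
$\ell_1$ norm, the players learn the marginals up to total error
$8n/K\le\eps$. This takes $O(n\ell)$ bits. We have proved the following.

\begin{theorem}
\label{thm:locate}
With $O(n\ell^5)$ bits, the players can compute a public matrix $P$ and public
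mixed strategies $x$ and $y$ for which the following holds with probability at
least $1-3nT/K$. There is a distribution $\mu^*$, with marginals $x^*$
and~$y^*$, such that
\begin{equation*}
\Gamma(\mu^*)\le7\eps,\qquad \tfrac12P\le\mu^*\le\tfrac32P,\qquad
\|x-x^*\|_1+\|y-y^*\|_1\le\eps.
\end{equation*}
\end{theorem}

\section{An algorithm for finding an $\eps$-CCE}
\label{sec:cce}

Two tasks remain. The players do not know $\mu^*$, so they need an explicit
replacement for it. They must also pass from total regret to individual regrets.
We assume for now that $\lambda$ and all entries of $R$ and $C$ are multiples of
$\eps$, so that an entry of $A$ or $B$ can be sent with $O(\ell)$ bits.

\paragraph{\bf The algorithm.}
Once the marginals are fixed, minimizing $\Gamma$ is a transportation problem
with profit matrix $S$. Its dual constraints are $\alpha_i+\beta_j\ge S_{ij}$.
In general, testing whether one of them is violated is a set disjointness
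problem on $n^2$ elements. We avoid this by using $P$, under which the
violations make up a constant fraction of the $\ell_1$ norm.

\alg{alg:couple}
\begin{tcolorbox}[title=Algorithm~\ref{alg:couple}]
\begin{enumerate}
\itemsep1mm
\item Obtain $P$, $x$, and $y$ from Theorem~\ref{thm:locate}. Exchange rounded
best response payoffs to obtain a public $\tau$ with
\begin{equation*}
0\le\tau-\max_i\,(Ay)_i-\max_j\,(B^Tx)_j\le\eps.
\end{equation*}
Let $Q_0=\{(\alpha,\beta)\in[0,2]^{2n}:\alpha^Tx+\beta^Ty\le\tau-12\eps\}$ and
$J=\emptyset$.
\item\label{itm:cut}
Run the algorithm of Lemma~\ref{lem:cut} with radius $\eps$, and answer each
query $(\alpha,\beta)$ as follows.
\begin{itemize}
\item If it is outside $Q_0$, return a violated constraint of $Q_0$.
\item Otherwise, use Lemma~\ref{lem:sketch} to sample $20\ell$ times from
\begin{equation*}
v_{ij}=P_{ij}(A_{ij}-\alpha_i)+P_{ij}(B_{ij}-\beta_j),
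\end{equation*}
and exchange $A_{ij}$ and $B_{ij}$ for each cell produced. If one of these cells
has $S_{ij}>\alpha_i+\beta_j$, add it to $J$ and return the constraint
$\alpha_i+\beta_j\ge S_{ij}$. If none does, abort.
\end{itemize}
\item\label{itm:lp}
Find a basic optimal solution $\nu$ of the program that maximizes $\ip{S}{\nu}$
over matrices $\nu\ge0$ supported on $J$ with $\nu\one\le x$ and
$\nu^T\one\le y$.
\item Match the unused row and column mass greedily, extending $\nu$ to a
distribution $\mu\ge\nu$ with marginals $x$ and $y$. Return $\mu$.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}
\label{lem:couple}
Algorithm~\ref{alg:couple} uses $O(n\ell^5)$ bits. With probability
$1-O(nT/K)$ it returns a public distribution $\mu$, supported on at most $4n$
cells, with $\Gamma(\mu)\le16\eps$.
\end{lemma}
\begin{proof}
Step~\ref{itm:cut} has $O(n\ell)$ queries, each costing $O(\ell^3)$ bits, and the
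later steps use only public data. A basic solution has at most $2n$ nonzero
entries. The greedy step adds at most $2n$ more, because each new cell exhausts
a row or a column.

Suppose that the conclusion of Theorem~\ref{thm:locate} holds. Replacing
$(x^*,y^*)$ by $(x,y)$ changes the sum of the best response payoffs by at most
$\eps$, so $\ip{S}{\mu^*}\ge\tau-9\eps$. For every $(\alpha,\beta)\in Q_0$ we
therefore have
\begin{equation*}
\sum_{i,j}\mu^*_{ij}(S_{ij}-\alpha_i-\beta_j)
\ge(\tau-9\eps)-(\tau-12\eps)-2\eps=\eps.
\end{equation*}
Let $v^+$ and $v^-$ be the total absolute values of the positive and negative
entries of $v$. Since $\frac12P\le\mu^*\le\frac32P$, we get
$\frac32v^+-\frac12v^-\ge\eps$, which is to say that $4v^+\ge\|v\|_1+2\eps$. By
Lemma~\ref{lem:sketch}, a sample is a positive entry with probability at least
$\frac1{16}-n^2/K\ge\frac1{20}$. So each query leads to an abort with
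probability at most $\exp(-\ell)\le1/K$.

Suppose that there is no abort. Let $Q$ be the set of points of $Q_0$ that
satisfy $\alpha_i+\beta_j\ge S_{ij}$ for every cell in the final set $J$. Every
query was answered by an inequality that separates it from $Q$. Hence, by
Lemma~\ref{lem:cut}, $Q$ contains no ball of radius $\eps$.

The dual of the program in Step~\ref{itm:lp} minimizes $\alpha^Tx+\beta^Ty$
subject to $\alpha,\beta\ge0$ and the constraints for $J$. As $S\le1$, it has an
optimal solution $(\alpha,\beta)\in[0,1]^{2n}$. If its value were at most
$\tau-16\eps$, then $Q$ would contain the cube $(\alpha,\beta)+[0,2\eps]^{2n}$,
and hence a ball of radius $\eps$. By duality and $S\ge0$, we conclude that
$\ip{S}{\mu}\ge\ip{S}{\nu}>\tau-16\eps$. Thus $\Gamma(\mu)\le16\eps$.
\qed
\end{proof}

\paragraph{\bf Balancing the two regrets.}
We now search over $\lambda$. Let $\mu_\lambda$ be the output of
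Algorithm~\ref{alg:couple} for the weight $\lambda$. The players announce their
regrets under $\mu_\lambda$, rounded up to multiples of $\eps$. Call these
numbers $r_\lambda,c_\lambda\in[-1,1]$. By Lemma~\ref{lem:couple},
\begin{equation}
\label{eqn:lambda}
\lambda r_\lambda+(1-\lambda)c_\lambda\le17\eps.
\end{equation}
If $r_0\le c_0$ then $\mu_0$ is a $17\eps$-CCE, and if $r_1\ge c_1$ then so is
$\mu_1$. Otherwise, $\log_2(1/\eps)$ steps of bisection find multiples $\lambda$
and $\lambda'=\lambda+\eps$ of $\eps$ with $r_\lambda\ge c_\lambda$ and
$r_{\lambda'}<c_{\lambda'}$. Choose $t\in[0,1]$ such that
\begin{equation*}
tr_\lambda+(1-t)r_{\lambda'}=tc_\lambda+(1-t)c_{\lambda'}.
\end{equation*}
The common value equals $\lambda$ times the left side plus $1-\lambda$ times the
right side. By~\eqref{eqn:lambda}, it is at most
$17\eps+\eps|r_{\lambda'}-c_{\lambda'}|\le19\eps$. Since regrets are convex,
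$t\mu_\lambda+(1-t)\mu_{\lambda'}$ is a $19\eps$-CCE.

For a general game, the players first round their payoffs down to multiples of
$\eps$. This changes each regret by at most $\eps$, so they obtain a
$20\eps$-CCE. They make $O(\ell)$ calls to Algorithm~\ref{alg:couple}, and so
they use $O(n\ell^6)$ bits. The failure probability is $O(\ell nT/K)$, which is
at most $1/(3n)$ when $\kappa$ is large. Rescaling $\eps$ gives the main result.

\begin{theorem}
\label{thm:main}
For every $0<\eps<1$, there is a randomized protocol that uses
$O(n\log^6(n/\eps))$ bits and, with probability at least $1-1/(3n)$, gives both
players the same $\eps$-CCE of an $n\times n$ bimatrix game. The equilibrium is
supported on at most $8n$ cells, and the running time is polynomial in $1/\eps$
and the input length.
\end{theorem}

\section{Lower bounds}
\label{sec:lb}

We give two families of games. Both are strategically zero-sum, and we use the
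standard fact that in such games the sum of the regrets depends only on the
marginals. A smaller game can be padded to size $n\times n$ by duplicating
actions, since merging the duplicates does not change either regret.

\paragraph{\bf Learning an equilibrium.}
Let $\eps\le\frac1{20}$, and let $m$ be the largest power of two with
$m\le\min\{n/2,1/(400\eps^2)\}$. Let $H$ be an $m\times m$ Hadamard matrix. The
row player holds a vector $\alpha\in[0,m^{-1/2}]^m$, so $\|\alpha\|_2\le1$. The
rows are pairs $(i,s)$ and the columns are pairs $(j,t)$, where
$1\le i,j\le m$ and $s,t\in\{-1,1\}$. The payoffs are
\begin{equation*}
R_{(i,s),(j,t)}=stH_{ij}-s\alpha_i,\qquad C_{(i,s),(j,t)}=-stH_{ij}.
\end{equation*}
They lie in $[-2,2]$, so an $\eps$-CCE of the game rescaled to $[0,1]$ is a
$4\eps$-CCE of this game. Let $\mu$ be such an equilibrium, and put
$\xi_i=x_{(i,1)}-x_{(i,-1)}$ and $\zeta_j=y_{(j,1)}-y_{(j,-1)}$. Then
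\begin{equation*}
8\eps\ge\reg_R(\mu)+\reg_C(\mu)
=\|H\zeta-\alpha\|_\infty+\|H^T\xi\|_\infty+\alpha^T\xi.
\end{equation*}
Moreover, $|\alpha^T\xi|\le\|\xi\|_2=\|H^T\xi\|_2/\sqrt m\le\|H^T\xi\|_\infty$.
It follows that $\|H\zeta-\alpha\|_\infty\le8\eps$.

Fix $M=1+\lfloor1/(20\eps\sqrt m)\rfloor\ge2$ rational points of $[0,m^{-1/2}]$
that are more than $16\eps$ apart, and draw the coordinates of $\alpha$
independently and uniformly from them. The column player's input does not depend
on $\alpha$, but the marginal $y$ determines it. Once the random bits are fixed,
a protocol with $b$ bits gives the column player at most $2^b$ possible outputs.
Success probability $\frac23$ thus requires $2^b\ge\frac23M^m$. If $\eps\le1/n$
and $n$ is large, then $m>n/4$ and $M\ge\eps^{-1/2}/20$. This proves the
following.

\begin{theorem}
\label{thm:lb}
For $0<\eps\le\frac1{20}$, every randomized protocol for finding an $\eps$-CCE
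uses $\Omega(\min\{n,\eps^{-2}\})$ bits, even if each player only has to output
their own marginal. If $\eps\le1/n$, then it uses $\Omega(n\log(1/\eps))$ bits.
\end{theorem}

\paragraph{\bf Sampling from an equilibrium.}
The linear bound is not just a consequence of the length of the output. Like
Ganor and Karthik~\cite{GK17}, we reduce from unique set disjointness. Here the
players hold $\alpha,\beta\in\{0,1\}^m$, with $\alpha_i=\beta_i=1$ for at most one
index, and deciding whether there is such an index takes $\Omega(m)$
bits~\cite{KS92,R92}.

Let $m=\min\{n-1,\lfloor1/(16\eps)\rfloor\}$. The rows are $1,\dots,m$ and the
columns are $0,\dots,m$. Put $\beta_0=0$ and
\begin{equation*}
R_{ij}=\frac{\alpha_i}{m}-[i=j],\qquad C_{ij}=[i=j]-\beta_j,
\end{equation*}
where $[i=j]$ is $1$ if $i=j$ and $0$ otherwise. The payoffs lie in $[-1,1]$, so
an $\eps$-CCE $\mu$ of the rescaled game is a $2\eps$-CCE of this one. Suppose
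that $\alpha_k=\beta_k=1$. Row $k$ has payoff $1/m-y_k\ge1/m-\beta^Ty$. Some
column with $\beta_j=0$, possibly column $0$, has payoff at least
$\frac1m\sum_{i:\beta_i=0}x_i$. Since $\ip{R+C}{\mu}=\alpha^Tx/m-\beta^Ty$, we
obtain
\begin{equation*}
4\eps\ge\reg_R(\mu)+\reg_C(\mu)
\ge\frac1m\Bigl(\sum_{i:\alpha_i=0}x_i+\sum_{i:\beta_i=0}x_i\Bigr)
\ge\frac{1-x_k}{m}.
\end{equation*}
Hence $x_k\ge\frac34$. A row drawn from any distribution within total variation
distance $\frac13$ of $x$ equals $k$ with probability at least $\frac5{12}$. The
players can check a row with $O(\log m)$ bits, so three independent draws decide
disjointness with error below~$\frac13$. This gives the second lower bound.

\begin{theorem}
\label{thm:sample}
Let $0<\eps\le\frac1{20}$. Suppose that on every game a protocol lets one player
output a row whose distribution is within total variation distance $\frac13$ of
the row marginal of some $\eps$-CCE. Then it uses
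$\Omega(\min\{n,\eps^{-1}\})-O(1)$ bits.
\end{theorem}

Finally, we combine Theorems~\ref{thm:main} and~\ref{thm:lb} with the folklore
protocol. In that protocol both players sample from multiplicative weights for
$O(\eps^{-2}\log n)$ rounds and announce their samples. Both then have average
regret at most $\eps$ with high probability~\cite[Chapter~4]{CL06}, so the
empirical distribution of play is an $\eps$-CCE.

\begin{corollary}
\label{cor:tight}
For $0<\eps\le\frac1{20}$, the randomized communication complexity of finding an
$\eps$-CCE of an $n\times n$ bimatrix game is $\min\{n,\eps^{-2}\}$, up to a
factor of $O(\log^6(n/\eps))$.
\end{corollary}

\newpage
\appendix

\section{Proof of Lemma~\ref{lem:sketch}}
\label{app:sketch}

We use two results, stated as Lemma~2 and Theorem~1 in the arXiv version
of~\cite{JST11}. The first is due to~\cite{KNW10}. Let $\bar v$ be an integer
vector of dimension $K$ whose entries are bounded by a fixed polynomial in $K$.
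There are random linear sketches of $\bar v$, with $O(\log^2K)$ bits each, that
provide the following.
\begin{itemize}
\item A number that lies between $\|\bar v\|_1$ and $2\|\bar v\|_1$ with
probability $1-O(K^{-2})$.
\item If $\bar v\ne0$, a sampler that fails with probability at most $\frac12$.
Conditioned on not failing, it returns $k$ with probability
$(1\pm\frac12)|\bar v_k|/\|\bar v\|_1\pm O(K^{-2})$.
\end{itemize}

The players pad their vectors to dimension $K$, and round each entry to the
nearest multiple of $K^{-5}$. The sum $\bar v$ of the rounded vectors is an
integer vector up to scaling, and it satisfies $\|\bar v-v\|_1\le K^{-4}$. By
linearity, both players obtain the sketch of $\bar v$ by exchanging the sketches
of their own vectors.

For estimation, they add $K^{-4}$ to the estimate of $\|\bar v\|_1$. If that
estimate is correct, then the result lies between $\|v\|_1$ and
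$2\|v\|_1+3K^{-4}$. For sampling, if $\bar v\ne0$, then $k$ is produced with
probability at least
\begin{equation*}
\frac{|\bar v_k|}{4\|\bar v\|_1}-O(K^{-2})
\ge\frac{|v_k|-K^{-4}}{4(\|v\|_1+1/K)}-O(K^{-2})
\ge\frac{|v_k|}{4(\|v\|_1+1/K)}-\frac1K.
\end{equation*}
If $\bar v=0$, then the last expression is negative and there is nothing to
prove. \qed

\section{Proof of Lemma~\ref{lem:fees}}
\label{app:fees}

For each row $i$ and column $j$, define
\begin{equation*}
\pi_i=\frac{\sum_jw_iz_j|E_{ij}|}{\|E\|+\eps},\qquad
\pi_j=\frac{\sum_iw_iz_j|E_{ij}|}{\|E\|+\eps}.
\end{equation*}
These numbers lie in $[0,1]$, and they are determined at the start of the round.

\paragraph{\bf The error in one round.}
Since $b'\in D(z,4\delta)$, each row $i$ satisfies
$|e_i|\le4\delta\sum_jz_j|E_{ij}|$. Since $a\in D(w,4\delta)$, each column $j$
satisfies $|e_j|\le4\delta\sum_iw_i|E_{ij}|$. Recall that $1/\sigma_i\le Zw_i$,
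that $1/\sigma_j\le Zz_j$, and that $hZ=\eta/\gamma$. In an accurate run,
Equation~\eqref{eqn:gamma} therefore gives, for every action $k$,
\begin{equation}
\label{eqn:err}
\frac{h|e_k|}{\sigma_k}\le\frac{4\delta\eta}{\gamma}\,(\|E\|+\eps)\,\pi_k
\le512\,\delta\eta\,\pi_k.
\end{equation}

\paragraph{\bf Probability bounds.}
We next bound how long an action can avoid being sampled. This part of the
argument does not assume that the run is accurate.

\begin{lemma}
\label{lem:wait}
With probability at least $1-2nT/K$, we have $\sum_{t\in\mathcal I}\pi^t_k<8\ell$
for every action $k$ and every interval $\mathcal I$ of rounds in which $k$ is
never sampled.
\end{lemma}
\begin{proof}
Fix $k$ and a first round $t_0$. Let $\phi^t$ be the probability that $k$ is
sampled in round $t$, conditioned on all earlier rounds. Summing the bound of
Lemma~\ref{lem:sketch} over the $n$ cells of action $k$, and using
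$1/K\le\eps$, gives $\phi^t\ge\pi^t_k/4-n/K$.

Let $Y^t=\exp(\phi^{t_0}+\dots+\phi^t)$ if $k$ is not sampled in rounds
$t_0,\dots,t$, and let $Y^t=0$ otherwise. Put $Y^{t_0-1}=1$, and keep $Y^t$
constant after the algorithm ends. Since $(1-\phi)\exp(\phi)\le1$, this is a
nonnegative supermartingale. If the claim fails for an interval that starts at
$t_0$, then $Y^t$ reaches $\exp(2\ell-nT/K)\ge K$. By the maximal inequality for
nonnegative supermartingales, this has probability at most $1/K$. A union bound
over the $2nT$ choices of $k$ and $t_0$ completes the proof.
\qed
\end{proof}

\paragraph{\bf Summing the fees.}
With probability at least $1-3nT/K$, the run is accurate and the event in
Lemma~\ref{lem:wait} occurs. Fix an action $k$, and cut the rounds into periods
after each settlement of $k$. Within a period $\sigma_k$ is constant, and $k$ can
be sampled only in the last round. So the values $\pi^t_k$ add up to at most
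$8\ell+1\le9\ell$ over the period. By~\eqref{eqn:err} and~\eqref{eqn:par}, the
period contributes at most
\begin{equation*}
512\cdot9\ell\,\delta\eta\,\sigma_k=\frac{9}{256}\,\eta\,\sigma_k
\le\theta\sigma_k
\end{equation*}
to $\sum_th^t|e^t_k|$. If the period ends with a settlement, then the right side
is the fee paid at that settlement. Only the last period can end without one,
and then $\sigma_k$ has its final value. Adding up the periods proves
Lemma~\ref{lem:fees}. \qed

\end{document}
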